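\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Low Chern classes and toric Fano manifolds]
{Low Chern classes distinguish toric Fano manifolds of Picard number three and their blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $c_1$-cohomological rigidity conjecture asserts that a toric Fano
manifold is determined by its integral cohomology ring and its first Chern
class. We prove it for toric Fano manifolds of Picard number three and index
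at least two. For arbitrary index we prove that the first two Chern classes
suffice. Both results hold for every toric Fano manifold obtained from a toric
manifold of Picard number at most three by equivariant blow-ups and projective
bundles.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective toric variety over $\C$, which we call a
\emph{toric manifold}. It is \emph{Fano} if $c_1(X)$ is ample, and then the
largest integer dividing $c_1(X)$ is the \emph{index} of $X$. The fan of $X$
can be read off from the integral cohomology ring $H^*(X)$ once the classes of
the invariant divisors are marked in it. The ring alone does not know these
classes, as Hirzebruch surfaces show, and in general it does not even
determine the homotopy type of $X$ (\cite{FGIL}).

Fano manifolds are expected to behave better. Cho, Lee, Masuda and Park
\cite[Conjecture 1.4]{CLMP1} conjectured that two toric Fano manifolds are
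isomorphic as varieties if some graded isomorphism of their cohomology rings
preserves $c_1$. This \emph{$c_1$-cohomological rigidity conjecture} is known
for Bott manifolds (\cite{CLMP1}), in Picard number two (\cite{CLMP2}), and
when the dimension $n$ is at most four or the Picard number is at least $2n-2$
(\cite{HKM}). See \cite{HT} for related results on iterated projective bundles.

More is known when further Chern classes are given. Borisov and McDuff
\cite[Theorem 1.2]{Mc} showed that the ring, $c_1$ and $c_2$ leave only
finitely many toric Fano manifolds. Recently Cho \cite{Cho} showed that the
ring and the total Chern class, or the ring and the Todd class, leave only
one. The remaining problem is thus to recover the Todd class from less
information.

We do this for the smallest class $\cC$ of toric manifolds which contains
those of Picard number at most three and is closed under the following
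operations:
\begin{itemize}
\item blowing up an invariant submanifold;
\item taking the projective bundle of a sum of line bundles.
\end{itemize}
The intermediate manifolds need not be Fano, and the centers and the line
bundles are arbitrary. We call an extremal ray of a toric manifold
\emph{exceptional} if its primitive relation has the form
\begin{equation}\label{exc}
v_0+v_1+\dots+v_l=w_1+\dots+w_l
\end{equation}
with distinct ray generators $v_i$, $w_j$. The corresponding curve has degree
one with respect to $c_1$. Our main result is the following.

\begin{theo}\label{main}
Let $X$ be a toric Fano manifold in $\cC$, for instance one of Picard number
three, and let $Y$ be any toric Fano manifold. A graded ring isomorphism
$\Phi\colon H^*(X)\to H^*(Y)$ preserving $c_1$ is induced by an isomorphism of
varieties in each of the following cases.
\begin{enumerate}
\item The index of $X$ is at least two or, more generally, neither $X$ nor
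$Y$ has an exceptional ray.
\item $\Phi$ also preserves $c_2$.
\end{enumerate}
\end{theo}

Case (1) settles the conjecture for the members of $\cC$ of index at least
two. These include Batyrev's Fano manifolds of such index with five primitive
collections, which are not projective bundles. Case (2) turns the finiteness
of Borisov and McDuff into uniqueness for all Fano members of $\cC$. We do not
prove the conjecture in full: even in Picard number three, our proof needs
$c_2$ when an exceptional ray is present.

In Section 2 we attach to a curve class a length which depends only on the
cohomology ring, and compare it with the fan. In Section 3 we show, for all
toric Fano manifolds, that either hypothesis of Theorem~\ref{main} forces
$\Phi$ to preserve the nef cone. In Section 4 we recover the Todd class from
the nef cone and prove Theorem~\ref{main}.

\section{Cohomology and extremal rays}

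In this section $X$ is a toric manifold of complex dimension $n$. Let
$v_1,\dots,v_m$ be the primitive generators of the rays of its fan,
$X_1,\dots,X_m$ the invariant divisors and $x_1,\dots,x_m\in H^2(X)$ their
classes. Let $\Sigma$ be the complex of subsets of $[m]=\{1,\dots,m\}$ which
span cones. It is a simplicial sphere, and its minimal non-faces are the
\emph{primitive collections}. We identify line bundles with elements of
$H^2(X)$. By \cite[Theorem 12.4.4]{CLS},
\begin{equation}\label{ring}
H^*(X)=\Sym H^2(X)\Big/\Big(\prod_{i\in P}x_i\ \Big|\
P\text{ is a primitive collection}\Big).
\end{equation}

A class $\beta\in H_2(X)$ is the same as an integral relation
$\sum(x_i\cdot\beta)v_i=0$. The indices $i$ with $x_i\cdot\beta\neq0$ form the
\emph{support} of $\beta$, which is the union of its positive and negative
supports. We set
\[
|\beta|_X:=\sum_{i=1}^m\max(x_i\cdot\beta,0).
\]
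Since $c_1(X)=\sum x_i$, we have
\begin{equation}\label{norm}
|\beta|_X-|{-\beta}|_X=c_1(X)\cdot\beta.
\end{equation}
An \emph{extremal class} is the primitive integral generator of an extremal
ray of the Mori cone. We use the following facts from toric Mori theory.

\begin{prop}[\cite{Re}, \cite{Ba}, \cite{Ca}]\label{mori}\
\begin{enumerate}
\item If the negative support of $\beta\ne0$ belongs to $\Sigma$, then $\beta$
is effective. In particular it is positive on every ample class.
\item An extremal class $C$ is a relation
\[
\sum_{i\in P}v_i=\sum_{j\in Q}a_jv_j\qquad(a_j\in\Z_{>0}),
\]
where $P$ is a primitive collection disjoint from $Q$, and
$(P\setminus\{i\})\cup Q\in\Sigma$ for all $i\in P$. Put $k=|P|$ and $l=|Q|$.
The contraction of $C$ makes $E=\bigcap_{j\in Q}X_j$ a $\C P^{k-1}$-bundle over
a variety of dimension $n-l-k+1$.
\item The contraction of $C$ is the projective bundle of a sum of $k$ line
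bundles over a toric manifold if and only if $Q=\emptyset$. It is the blow-up
of a toric manifold along an invariant submanifold of codimension $k$ if and
only if $\sum a_j=1$.
\end{enumerate}
\end{prop}

For $\beta\ne0$ let $\beta^\perp\subset H^2(X)$ consist of the classes
vanishing on $\beta$. We define the \emph{length} of $\beta$ by
\[
\lambda(\beta):=\dim_\Q H^*(X;\Q)/(\beta^\perp).
\]
Unlike $|\beta|_X$, it is preserved by every graded ring isomorphism.

\begin{lemm}\label{length}
The length $\lambda(\beta)$ is the smallest size of a primitive collection
contained in the support of $\beta$. For an extremal class $C$ we have
\[
|C|_X=\lambda(C),\qquad |{-C}|_X=\lambda(C)-c_1(X)\cdot C.
\]
\end{lemm}

\begin{proof}
The quotient of $\Sym H^2(X;\Q)$ by $(\beta^\perp)$ is a polynomial ring
$\Q[t]$ in which $x_i$ becomes $(x_i\cdot\beta)t$. The relation in
\eqref{ring} given by $P$ becomes a non-zero multiple of $t^{|P|}$ if $P$ lies
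in the support of $\beta$, and zero otherwise. This proves the first
statement. By Proposition~\ref{mori}(2), $P$ is the only primitive collection
in the support of $C$, so $\lambda(C)=k=|C|_X$. The last identity follows from
\eqref{norm}.
\end{proof}

We shall also need two results of Cho.

\begin{prop}[{\cite[Theorem B and Corollary 3.6]{Cho}}]\label{cho}
Let $\Phi\colon H^*(X)\to H^*(Y)$ be a graded ring isomorphism for toric Fano
manifolds $X$ and $Y$, and let $y_j$ be the classes of the invariant divisors
of $Y$.
\begin{enumerate}
\item If $\Phi$ preserves the Todd class, then it is induced by a toric
isomorphism.
\item If $\Phi$ preserves $c_1$ and $c_2$, then $\sum\Phi(x_i)^2=\sum y_j^2$
in $\Sym^2H^2(Y;\R)$, that is, as quadratic forms on $H_2(Y;\R)$.
\end{enumerate}
\end{prop}

\section{The nef cone}

From now on, whenever $\Phi\colon H^*(X)\to H^*(Y)$ is given, we use it to
identify the two rings and the two groups $H_2$. The divisor classes $x_i$ of
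$X$ and $y_j$ of $Y$ then lie in the same lattice. The use of the hard
Lefschetz theorem to detect walls of the nef cone is due to Wi\'sniewski
\cite{Wi}.

\begin{prop}\label{nef}
Let $X$ and $Y$ be arbitrary toric Fano manifolds and let $\Phi$ preserve
$c_1$. If neither manifold has an exceptional ray, or if $\Phi$ preserves
$c_2$, then $X$ and $Y$ have the same nef cone.
\end{prop}

\begin{proof}
Suppose not. After interchanging $X$ and $Y$ if necessary, there is a real
class which is ample on $Y$ and not nef on $X$. The segment from $c_1$ to this
class meets the boundary of the nef cone of $X$ at a class $L$. Then $L$ is
ample on $Y$, and $L\cdot C=0$ for an extremal class $C$ of $X$. We use the
notation of Proposition~\ref{mori}(2) for $C$.

The restriction of $L$ to $E$ is pulled back from a variety of dimension
$n-l-k+1$, so the non-zero class $[E]\in H^{2l}(X)$ satisfies
\[
L^{\,n-l-k+2}[E]=0.
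\]
If $k\ge l+2$, then $1\le n-l-k+2\le n-2l$ and hence $L^{n-2l}[E]=0$. This
contradicts the hard Lefschetz theorem on $Y$. Therefore $k\le l+1$. Since $X$
is Fano, $k>\sum a_j\ge l$. It follows that $k=l+1$ and all $a_j$ are equal to
one, so $C$ spans an exceptional ray. This finishes the first case.

Now assume that $\Phi$ preserves $c_2$. By Proposition~\ref{cho}(2),
\[
\sum_j(y_j\cdot C)^2=\sum_i(x_i\cdot C)^2=2l+1.
\]
Since $L$ is ample on $Y$ and $L\cdot C=0$, neither $C$ nor $-C$ is effective
on $Y$. By Proposition~\ref{mori}(1), the positive and the negative support of
$C$ on $Y$ both contain a primitive collection of $Y$. By Lemma~\ref{length}
each of these has at least $\lambda(C)=l+1$ elements. Hence
$\sum_j(y_j\cdot C)^2\ge 2l+2$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We first prove a statement in which no manifold is assumed to be Fano. Call a
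graded ring isomorphism \emph{admissible} if it preserves $c_1$ and maps the
nef cone onto the nef cone. Call a toric manifold $X$ \emph{Todd rigid} if
every admissible isomorphism $H^*(X)\to H^*(Y)$, for any toric manifold $Y$,
preserves the Todd class.

\begin{prop}\label{todd}
Every member of $\cC$ is Todd rigid.
\end{prop}

We begin with two observations on an admissible isomorphism. First, $X$ and
$Y$ have the same extremal classes, and Lemma~\ref{length} gives
\begin{equation}\label{same}
|{\pm C}|_X=|{\pm C}|_Y\quad\text{for every extremal class $C$.}
\end{equation}
Secondly, their fundamental classes agree, because they agree up to sign and
the top power of an ample class is positive on both. By the Riemann--Roch
theorem,
\[
\chi(X,L)-\chi(Y,L)=\int e^L\,\big(\Td(X)-\Td(Y)\big).
\]
By Poincar\'e duality, it therefore suffices to prove $\chi(X,L)=\chi(Y,L)$ for
a set of line bundles $L$ whose Chern characters $e^L$ span $H^*(X;\Q)$.

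\begin{lemm}\label{step}
Let $\pi\colon X\to B$ be the blow-up of a toric manifold $B$ along an
invariant submanifold, or the projective bundle of a sum of line bundles on
$B$. If $B$ is Todd rigid, so is $X$.
\end{lemm}

\begin{proof}
We may assume that the codimension of the center, or the rank of the bundle,
is $k\ge2$. Then $\pi$ is the contraction of an extremal class $C$ with
$|C|_X=k$, and $|{-C}|_X$ is $1$ for a blow-up and $0$ for a bundle. Take an
admissible isomorphism $H^*(X)\to H^*(Y)$. By \eqref{same} and
Proposition~\ref{mori}(3), the contraction $\pi'\colon Y\to B'$ of $C$ is of
the same kind as $\pi$, with the same $k$.

The maps $\pi^*$ and ${\pi'}^*$ identify both $H^*(B)$ and $H^*(B')$ with the
subring $R$ generated by $C^\perp$. The resulting isomorphism
$H^*(B)\to H^*(B')$ preserves the nef cone, since a class is nef exactly when
its pullback is nef. We check that it preserves $c_1$, and at the same time
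choose a class $F\in H^2(X)$ with $F\cdot C=-1$.

In the case of a blow-up, let $F$ and $F'$ be the classes of the exceptional
divisors of $\pi$ and $\pi'$. Both have degree $-1$ on $C$, and both annihilate
the part of $R$ of degree $2n-2$. Thus $F-F'$ lies in $H^2(B)$ and is zero by
Poincar\'e duality on $B$. Hence
\[
c_1(B)=c_1(X)+(k-1)F=c_1(B').
\]

In the case of a bundle, take any $F$ with $F\cdot C=-1$. Let $P$ and $P'$ be
the primitive collections of $C$ on $X$ and $Y$. The products
$\prod_{i\in P}x_i$ and $\prod_{j\in P'}y_j$ are monic polynomials of degree
$k$ in $-F$ with coefficients in $R$, and both vanish in $H^*(X)$. Since
$1,F,\dots,F^{k-1}$ is a basis of $H^*(X)$ over $R$, the two polynomials
coincide. Comparing the coefficients of $F^{k-1}$ gives
$\sum_{i\in P}x_i=\sum_{j\in P'}y_j$. These sums are the first Chern classes of
the relative tangent bundles, so again $c_1(B)=c_1(B')$.

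Since $B$ is Todd rigid, $\chi(B,L)=\chi(B',L)$ for all $L\in C^\perp$. For
$1\le j\le k-1$, the derived direct image of $\cO(jF)$ under $\pi$ or $\pi'$ is
the structure sheaf in the case of a blow-up, and zero in the case of a bundle.
For $j=0$ it is the structure sheaf in both cases. The projection formula gives
\[
\chi(X,L+jF)=\chi(Y,L+jF)\qquad(L\in C^\perp,\ 0\le j\le k-1).
\]

It remains to see that the classes $e^{L+jF}$ span $H^*(X;\Q)$. The classes
$e^{jF}$ with $0\le j\le k-1$ form a basis of
$H^*(X;\Q)/(C^\perp)=\Q[F]/(F^k)$. Since the ideal $(C^\perp)$ is nilpotent,
they generate $H^*(X;\Q)$ as a module over $R\otimes\Q$. The latter is spanned
by the $e^L$ with $L\in C^\perp$, and the lemma follows.
\end{proof}

A toric manifold of Picard number three may have no contraction of the two
kinds above. For such manifolds we use a different spanning set, and compare it
with the forbidden cones of Borisov and Hua \cite{BH}.

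\begin{lemm}\label{three}
Every toric manifold $X$ of Picard number at most three is Todd rigid.
\end{lemm}

\begin{proof}
By \cite{Kl} and \cite{Ba}, either $X$ is obtained from a point by iterated
projective bundles of sums of line bundles, or $X$ has Picard number three and
five primitive collections. Lemma~\ref{step} settles the former case.

In the latter case, \cite[Theorem 6.6]{Ba} says that $[m]$ is the disjoint
union of non-empty blocks $A_0,\dots,A_4$, and that the primitive collections
are the sets $A_s\cup A_{s+1}$ with $s\in\Z/5$. Three of the primitive
relations are
\begin{align*}
C_0&:\quad\sum_{i\in A_0\cup A_1}v_i=\sum_{i\in A_2}b_iv_i+\sum_{i\in A_3}(b_i+1)v_i,\\
C_1&:\quad\sum_{i\in A_1\cup A_2}v_i=\sum_{i\in A_4}v_i,\\
C_3&:\quad\sum_{i\in A_3\cup A_4}v_i=\sum_{i\in A_1}v_i,
\end{align*}
with integers $b_i\ge0$. The other two are $C_1+C_3$ and $C_0+C_3$. Since the
primitive relations generate the Mori cone (\cite[Theorem 2.15]{Ba}), the
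classes $C_0,C_1,C_3$ are extremal.

Take an admissible isomorphism $H^*(X)\to H^*(Y)$ and consider the
Bondal--Thomsen collection of $Y$,
\[
\Theta:=H^2(Y)\cap\Big\{-\sum_j\theta_jy_j\ \Big|\ 0\le\theta_j<1\Big\}.
\]
Its members are the direct summands of the direct images of $\cO_Y$ under the
toric Frobenius maps (\cite{Th}). These maps are finite and $\cO_Y$ is itself a
summand, so $\chi(Y,L)=0$ for $L\in\Theta\setminus\{0\}$. Moreover $\Theta$
generates the derived category of $Y$ (\cite[Corollary D]{HHL}), so the $e^L$
with $L\in\Theta$ span the rational cohomology. As
$\chi(X,\cO_X)=\chi(Y,\cO_Y)=1$, it suffices to prove that every non-zero
$L=-\sum\theta_jy_j$ in $\Theta$ has no cohomology on $X$.

Let $\Sigma_J$ denote the full subcomplex of $\Sigma$ on $J\subset[m]$. If $L$
has non-zero cohomology on $X$, then by \cite[Theorem 9.1.3]{CLS} we can write
$L=\sum r_ix_i$ with integers $r_i$ so that
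\[
J=\{i\mid r_i<0\}
\]
is either empty or has $\tilde H^*(\Sigma_J;\C)\ne0$.

Let $\eta\in H_2(X)$ be the Poincar\'e dual of the $(n-1)$-st power of an
integral ample class. It is positive on every $x_i$ and every $y_j$, so
\begin{equation}\label{eta}
|\eta|_X=c_1\cdot\eta=|\eta|_Y.
\end{equation}
We have $L\cdot\eta<0$, so $J$ is not empty. If some element of $J$ lay in no
primitive collection contained in $J$, then $\Sigma_J$ would be a cone. Hence
$J$ is a union of primitive collections. It is not a union of exactly four
blocks, for then its complement would be a non-empty face of $\Sigma$, and
$\Sigma_J$ would be acyclic by Alexander duality.

We list the remaining possibilities by the indices of the blocks in $J$, and
choose a class $\beta$ for each.
\[
\begin{array}{c|c|c|c|c|c|c}
J&01,\ 401&12,\ 012,\ 123&34,\ 234,\ 340&23&40&01234\\ \hline
\beta&C_0&C_1&C_3&-C_0&-C_1&\eta
\end{array}
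\]
In every case the positive support of $\beta$ on $X$ is a non-empty subset of
$J$, and its negative support is disjoint from $J$. Therefore
\[
L\cdot\beta=\sum_i r_i(x_i\cdot\beta)\le-|\beta|_X.
\]
On the other hand, $|\beta|_Y=|\beta|_X>0$ by \eqref{same} and \eqref{eta}.
Since $0\le\theta_j<1$, we get
\[
L\cdot\beta=-\sum_j\theta_j(y_j\cdot\beta)>-|\beta|_Y=-|\beta|_X,
\]
a contradiction.
\end{proof}

Proposition~\ref{todd} follows from Lemmas~\ref{step} and~\ref{three} by
induction on the number of operations.

\begin{proof}[Proof of Theorem~\ref{main}]
If the index of $X$ is at least two, then so is that of $Y$. No curve class
then has degree one with respect to $c_1$, so neither manifold has a relation
\eqref{exc}. Hence in both cases of the theorem, Proposition~\ref{nef} shows
that $\Phi$ is admissible. By Proposition~\ref{todd} it preserves the Todd
class, and by Proposition~\ref{cho}(1) it is induced by an isomorphism of
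varieties.
\end{proof}

\begin{rema}
The argument separates the conjecture into two questions. Does a
$c_1$-preserving isomorphism of toric Fano manifolds preserve the nef cone in
the presence of exceptional rays? Is every toric Fano manifold Todd rigid? A
positive answer to the first would remove $c_2$ from Theorem~\ref{main}, and a
positive answer to the second would remove the assumption $X\in\cC$.
\end{rema}

\end{document}
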